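# On the minimal resolution of the properad of quantizable odd Lie bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin, Merkulov and Willwacher proved that the Kontsevich–Shoikhet Maurer–Cartan element yields a minimal resolution of the properad of quantizable odd Lie bialgebras. We give a short proof of their theorem. It uses the Koszulness of the Lie operad, the Poincaré–Birkhoff–Witt theorem, and two explicit filtrations, each of which breaks a complex into cubes.

## 1. Introduction

### 1.1. Lie bialgebras and their resolutions

The standard tool for resolving properads of Lie bialgebras is Kontsevich's filtration of graphs by their number of directed paths, developed by Markl and Voronov [MaVo]. The odd case was treated by Merkulov [Me].

A relation of positive genus makes the problem harder, because the resolution acquires generators with one input and one output. For involutive Lie bialgebras this difficulty was overcome by Campos, Merkulov and Willwacher [CMW]. They twisted Kontsevich's functor from ½-props to props by the relative cohomology of graphs.

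Khoroshkin, Merkulov and Willwacher [KMW] adapted that method to the properad $\mathcal{L}ieb^\diamond_{odd}$ of *quantizable* odd Lie bialgebras, which has a relation with four vertices and genus two. They showed that a certain morphism
$$\pi:\mathcal{H}olieb^\diamond_{odd}\longrightarrow \mathcal{L}ieb^\diamond_{odd}$$
is a quasi-isomorphism. Their proof first passes to an auxiliary dg properad $\mathcal P$, given by generators and relations, by the argument of [CMW, Theorem 2.7.1]. It then identifies an associated graded of $\mathcal P$ and reduces to a family of cubic algebras. Finally it resolves these algebras using strongly free Gröbner bases.

We know of no other proof. The recent criterion of Khoroshkin [Kh] concerns quadratic relations of genus zero, and so does not cover this properad.

### 1.2. A direct proof

We work with a subcomplex of the resolution instead of a quotient. It is spanned by the graphs with cobrackets at the bottom, brackets at the top, and at most one bivalent vertex, of weight one, on each strand in between. Two observations then give the theorem.

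* If paths are counted with suitable exponential weights, the leading part of the differential just cuts words into pieces. Hence the subcomplex carries all the cohomology.
* Once brackets are expanded as commutators, the leading part of the remaining differential inserts the pattern $132$ into a permutation. Two such insertions cannot overlap.

The properad $\mathcal P$, the theory of ½-props and the cubic algebras are not needed. Neither is the Koszulness of the properad of odd Lie bialgebras.

Several ideas are borrowed. Our first filtration modifies Kontsevich's, and our complexes of chains extend the complex of bivalent vertices in [CMW]. Placing brackets above cobrackets is the usual normal form for Lie bialgebras (see [V]). The passage to associative operations through a direct summand is taken from [CMW, KMW], and formula (5), which we rederive, is from [KMW]. The use of non-overlapping leading words goes back to Anick [A]; for permutation patterns see [DK].

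### 1.3. Some notation

The ground field $\mathbb K$ has characteristic zero, so taking coinvariants of a finite group is exact. We write $[N]=\{1,\dots,N\}$ and $V[k]^i=V^{i+k}$. The sign representation of $\mathbb S_r$ is $sgn_r$. Graphs are directed upwards and have no directed cycles. Arity $(m,n)$ means $m$ outputs and $n$ inputs. Operads have no operations of arity zero.

Every filtration below has the form $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ and is exhaustive. Thus a complex has no cohomology in any degree in which its associated graded has none. Likewise, a filtered map is a quasi-isomorphism if its associated graded is.

## 2. Quantizable odd Lie bialgebras

### 2.1. The properad $\mathcal{L}ieb^\diamond_{odd}$

This properad has two generators: a skew-symmetric $\Delta$ of arity $(2,1)$ and degree $0$, and a symmetric $\mu$ of arity $(1,2)$ and degree $1$. Let $\tau$ be the transposition of two legs and $\rho$ a cyclic permutation of three. The relations are those of an odd Lie bialgebra,
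$$
\begin{gathered}
(1+\rho+\rho^2)(\Delta\otimes1)\Delta=0,\qquad \mu(\mu\otimes1)(1+\rho+\rho^2)=0,\\
\Delta\mu-(1-\tau)(1\otimes\mu)(\Delta\otimes1)(1+\tau)=0,
\end{gathered}\tag{1}
$$
together with the quantizability condition $\theta=0$, where
$$\theta:=\mu\,(\mu\otimes1)\,(1\otimes\Delta)\,\Delta .$$

### 2.2. Two classical facts about the Lie operad

Let $\mathcal{H}olie$ be the dg operad of $L_\infty$ algebras. It is free on one skew-symmetric generator of degree $2-r$ in each arity $r\ge2$.

**(K)** *The projection $\mathcal{H}olie\to\mathcal{L}ie$ is a quasi-isomorphism* [GK].

**(PBW)** *The commutator map $\mathcal{L}ie\to\mathcal{A}ss$ has a linear left inverse $e$ which commutes with permutations of the variables and with substitution of Lie polynomials for variables.*

The second statement is a form of the Poincaré–Birkhoff–Witt theorem [B]. Symmetrization $S(\mathfrak g)\to U(\mathfrak g)$ is a linear isomorphism natural in the Lie algebra $\mathfrak g$, so it gives a natural projection $U(\mathfrak g)\to S^1(\mathfrak g)=\mathfrak g$. Taking multilinear parts for free $\mathfrak g$ gives $e$, and naturality gives both compatibilities.

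For an operad $\mathcal O$, let $\mathcal O_{odd}$ be the degree shifted operad with $\mathcal O_{odd}(r)=\mathcal O(r)\otimes sgn_r[1-r]$. Both facts pass to the shifted operads. The operad $\mathcal{L}ie_{odd}$ is generated by $\mu$. The operad $\mathcal{A}ss_{odd}$ is generated by a product $\nu$ of degree $1$, and in it
$$\nu(\nu\otimes1)=-\nu(1\otimes\nu),\qquad \mu=\nu+\nu\tau. \tag{2}$$

## 3. The minimal resolution

### 3.1. The Kontsevich–Shoikhet element

In this subsection and the next we recall from [KMW] the objects that appear in the theorem.

The Kontsevich–Shoikhet element [Sh, W] is a Maurer–Cartan element $\sum_{k\ge0}\Upsilon_{2k+2}$ of the oriented graph complex $\mathsf{fGC}_2^{or}$. Here $\Upsilon_{2k+2}$ is a linear combination of connected graphs with $2k+2$ vertices and $4k+1$ edges, and $\Upsilon_2$ is a single edge. The term $\Upsilon_4$ consists of three graphs with non-zero coefficients. One has two sources, one has two sinks, and the remaining one has the edges
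$$1\to2,\quad 1\to3,\quad 2\to3,\quad 2\to4,\quad 3\to4 .$$
The higher terms involve choices. Our proof works for all of them.

### 3.2. The dg properad $\mathcal{H}olieb^\diamond_{odd}$

This is the free properad on corollas
$$c^a_{p,q},\qquad p,q\ge1,\quad a\ge0,\quad p+q+a\ge3,$$
of arity $(p,q)$, *weight* $a$ and degree $2-p$. They are skew-symmetric in the outputs and symmetric in the inputs. We abbreviate
$$\mu_q=c^0_{1,q},\qquad \Delta_p=c^0_{p,1},\qquad D=c^1_{1,1},$$
and identify $\mu_2,\Delta_2$ with $\mu,\Delta$.

The differential $\delta c^a_{p,q}$ is a sum of terms of *orders* $k=0,\dots,a$. To obtain the terms of order $k$, attach the $p+q$ legs to the vertices of $\Upsilon_{2k+2}$ and distribute the weight $a-k$ among those vertices, in all ways that make every vertex a generator. The Maurer–Cartan equation gives $\delta^2=0$. We use only the following features of this definition.

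**(a)** The terms of order $0$ are all the splittings of the corolla into two generators joined by one edge, with coefficients $\pm1$. In weight zero there are no other terms, and the signs are the standard ones. Thus the $\mu_q$ generate $\mathcal{H}olie_{odd}$, and the $\Delta_p$ generate $\mathcal{H}olie$ drawn upside down. The differentials of $c^0_{3,1},c^0_{1,3},c^0_{2,2}$ are, up to sign, the left-hand sides of (1).

**(b)** A term of order $k$ has $2k+2$ vertices $u$ and $4k+1$ internal edges, and
$$\sum_u(p_u+q_u)=p+q+8k+2,\qquad \sum_u a_u=a-k. \tag{3}$$

**(c)** We have $\delta D=\kappa\theta$, where $\kappa\neq0$ is a normalization constant. Indeed, $D$ has no splitting of order $0$. In order $1$, each source needs an input leg and each sink needs an output leg. So only the graph displayed in §3.1 contributes, and it gives $\theta$.

The morphism $\pi:\mathcal{H}olieb^\diamond_{odd}\to\mathcal{L}ieb^\diamond_{odd}$ fixes $\mu$ and $\Delta$ and kills all other generators.

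### 3.3. Layered graphs

Fix $m,n\geq 1$. Let $\mathcal H$ be the complex spanned by all graphs of arity $(m,n)$ built from the generators, *connected or not*, with bare strands allowed. The connected graphs span a direct summand, which is $\mathcal{H}olieb^\diamond_{odd}(m,n)$.

Let $\mathcal O$ be one of $\mathcal{H}olie$, $\mathcal{L}ie$, $\mathcal{A}ss$. The space of $\mathcal O$-forests with $n$ roots and $N$ leaves is
$$\mathcal O(n,N)=\bigoplus_{[N]=I_1\sqcup\dots\sqcup I_n}\mathcal O(I_1)\otimes\dots\otimes\mathcal O(I_n).$$
Let $E$ be spanned by a *plain* strand of degree $0$ and a *marked* strand $D$ of degree $1$. Put
$$K(\mathcal O):=\bigoplus_N\Big(\mathcal O_{odd}(m,N)\otimes E^{\otimes N}\otimes\mathcal O(n,N)\Big)_{\mathbb S_N}.$$
An element is a top forest rooted at the outputs and a bottom forest rooted at the inputs, with their leaves joined by $N$ strands.

The differential is that of the forests plus the derivation $D\mapsto\kappa\theta$. Up to the factor $\kappa$, this derivation replaces a marked strand by three plain ones. It grafts $\mu(\mu\otimes1)$ onto the corresponding top leaf and $(1\otimes\Delta)\Delta$ onto the corresponding bottom leaf.

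By (a) and (c), $K(\mathcal{H}olie)$ is a subcomplex of $\mathcal H$. We call the graphs spanning it *layered*. We now have chain maps
$$\mathcal H\ \hookleftarrow\ K(\mathcal{H}olie)\ \longrightarrow\ K(\mathcal{L}ie)\ \longrightarrow\ K(\mathcal{A}ss). \tag{4}$$

### 3.4. Main Theorem [KMW]

*The morphism $\pi:\mathcal{H}olieb^\diamond_{odd}\to\mathcal{L}ieb^\diamond_{odd}$ is a quasi-isomorphism. Since $\delta$ has no linear term, it is a minimal resolution.*

**Proof.** Give $c^a_{p,q}$ the *$s$-degree* $p+q-3+2a\ge0$, and add $s$-degrees over the vertices of a graph. By (3), $\delta$ lowers the $s$-degree by one.

The generators of $s$-degree $0$ are $\mu$ and $\Delta$. Those of $s$-degree $1$ are $c^0_{3,1},c^0_{1,3},c^0_{2,2}$ and $D$, and their differentials are the defining relations of $\mathcal{L}ieb^\diamond_{odd}$. So $\pi$ identifies the cohomology in $s$-degree $0$ with $\mathcal{L}ieb^\diamond_{odd}$. It remains to show that $\mathcal H$ has no cohomology in positive $s$-degree.

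Define the $s$-degree on $K(\mathcal{L}ie)$ and $K(\mathcal{A}ss)$ as the number of marked strands. All maps in (4) then preserve it.

The middle map in (4) is a quasi-isomorphism. Indeed, filtering by the number of marked strands leaves only the differential of the forests, and (K) and the Künneth formula apply.

The last map in (4) has a left inverse, obtained by applying $e$ to every tree. This is a chain map by (PBW), since the differential changes the forests only by substituting brackets at leaves.

The theorem therefore follows from Claims I and II below.

&nbsp;

**Claim I.** *The quotient $\mathcal H/K(\mathcal{H}olie)$ is acyclic.*

Call an internal edge a *neck* if it is the only output of its lower end and the only input of its upper end.

A graph is layered if and only if it has no necks and all its vertices are of the types $\mu_q$, $D$, $\Delta_p$. Indeed, among such vertices the necks are exactly the edges going from a $\mu_q$ or a $D$ to a $D$ or a $\Delta_p$. Their absence means that every directed path meets first $\Delta$'s, then at most one $D$, and then $\mu$'s.

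*The filtration.* For a vertex $v$ of type $c^a_{p,q}$ put $w(v)=p+q-2+10a\ge1$. For a graph $G$ put
$$\Phi(G)=\sum_{P}\ \prod_{v\in P}2^{w(v)},$$
where $P$ runs over the directed paths from an input leg to an output leg.

Let $G'$ be obtained from $G$ by replacing a vertex $v$ with a term $\gamma$ of order $k$ of its differential. For an input $i$ and an output $o$ of $v$, let $\Phi_{io}$ be the contribution to $\Phi(\gamma)$ of the paths from $i$ to $o$. A path passes through $v$ at most once, so
$$\Phi(G')-\Phi(G)=\sum_{i,o}A_iB_o\big(\Phi_{io}-2^{w(v)}\big).$$
Here $A_i$ is the weighted count of paths from the input legs of $G$ to $i$, and $B_o$ is that of paths from $o$ to the output legs. Both are positive, because every vertex has an input and an output.

By (3), $\sum_{u\in\gamma}w(u)=w(v)-6k$. There are two cases.

* Let $k\ge1$. A path from $i$ to $o$ is determined by its set of internal edges, so
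$$\Phi_{io}\le 2^{4k+1}\,2^{w(v)-6k}<2^{w(v)}.$$
* Let $k=0$. There is at most one path from $i$ to $o$. So $\Phi_{io}\le2^{w(v)}$, with equality exactly when this path exists and visits both vertices. Equality holds for all $i,o$ exactly when the new edge is a neck.

Hence $\delta$ does not increase $\Phi$. The associated graded differential $\partial$ consists of the splittings whose new edge is a neck.

*The associated graded.* The necks of a graph form disjoint chains. Contracting them, and adding the weights along each chain, gives a weighted graph $G$ without necks. Splitting a vertex along a neck does not change which of the old edges are necks, so $\partial$ preserves $G$. Therefore
$$(\mathrm{gr}\,\mathcal H,\partial)=\bigoplus_G\Big(\bigotimes_{v\in G}C_v\Big)_{\mathrm{Aut}\,G}.$$
The sum is over isomorphism classes of weighted graphs without necks, and $C_v$ is spanned by the chains of generators, joined by necks, which contract to $v$.

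To a vertex $v$ of type $c^a_{p,q}$ associate the word, read from bottom to top,
$$\mu_q\,\underbrace{D\cdots D}_{a}\,\Delta_p ,$$
omitting $\mu_q$ if $q=1$ and $\Delta_p$ if $p=1$. Every non-empty segment of this word is the word of a unique generator. The chains contracting to $v$ correspond exactly to the ways of cutting the word into segments.

Thus $C_v$ has a basis indexed by the subsets of the set of gaps between letters, and $\partial$ adds one cut in all possible ways, with coefficients $\pm1$. By Lemma A.1, $C_v$ is acyclic unless the word has a single letter.

So the summand of $G$ is acyclic unless every vertex of $G$ is a $\mu_q$, a $D$ or a $\Delta_p$. In that case $G$ is layered and spans its summand. These exceptional summands make up $\mathrm{gr}\,K(\mathcal{H}olie)$, and Claim I follows.

&nbsp;

**Claim II.** *The complex $K(\mathcal{A}ss)$ has no cohomology in positive $s$-degree.*

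This complex has a basis of *diagrams*. A diagram is a finite set of strands, some of them marked, arranged into $m$ non-empty top words and also into $n$ non-empty bottom words. We number the strands so that the concatenation of the top words is $12\cdots N$. The concatenation of the bottom words is then a permutation of $[N]$.

*The differential.* We first expand $\theta$, writing the top layer over the bottom one. In the top layer, $ijk$ stands for $\nu(\nu\otimes1)$ with inputs $i,j,k$ in this order. By (2),
$$\theta=\frac{123+213-312-321}{[1,[2,3]]}.$$
Renumber the strands in each term so that the top word is $123$, and apply the Jacobi identity. This gives
$$
\begin{aligned}
\theta&=\frac{123}{[1,[2,3]]+[2,[1,3]]-[2,[3,1]]-[3,[2,1]]}\\[2pt]
&=3\cdot\frac{123}{[2,[1,3]]}\;=\;3\cdot\frac{123}{-132+213-231+312}.
\end{aligned}\tag{5}
$$
So the differential replaces a marked strand by three plain strands, adjacent both at the top and at the bottom. Their bottom order follows one of the patterns $132$, $213$, $231$, $312$, and each pattern has coefficient $\pm3\kappa\ne0$.

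*The filtration.* For a diagram $X$, let $\widehat X$ be the unmarked diagram obtained by replacing every marked strand with the pattern $132$.

Let $X'$ be a term of the differential of $X$. If it comes from the pattern $132$, then $\widehat{X'}=\widehat X$. Otherwise the permutation of $\widehat{X'}$ is obtained from that of $\widehat X$ by rearranging one segment $i,\,i+2,\,i+1$ so that it begins with $i+1$ or $i+2$. It is then lexicographically larger.

List all permutations by length, and within each length in decreasing lexicographic order. Filter $K(\mathcal{A}ss)$ by the position of the permutation of $\widehat X$ in this list. The associated graded differential inserts only the pattern $132$. The associated graded complex is the direct sum, over unmarked diagrams $Y$, of the complexes
$$C_Y=\mathrm{span}\{X:\widehat X=Y\}.$$

*The associated graded.* A *triple* of $Y$ is a segment $i,\,i+2,\,i+1$ of one bottom word whose three strands lie in one top word.

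Distinct triples are disjoint. Otherwise one would begin at the second or third letter of another, say of $i,\,i+2,\,i+1$. It cannot begin at $i+2$, which is followed by a smaller letter. If it began at $i+1$, it would read $i+1,\,i+3,\,i+2$, and $i+2$ would occur twice in the permutation.

Consequently any set of triples of $Y$ can be collapsed to marked strands, and every $X$ with $\widehat X=Y$ arises in this way from exactly one set. Index $X$ by the set of triples that are *not* collapsed. The differential enlarges this set by one element in all possible ways, with non-zero coefficients.

By Lemma A.1, $C_Y$ is acyclic if $Y$ has a triple. If $Y$ has none, then $C_Y=\mathbb K\,Y$ lies in $s$-degree $0$. This proves Claim II, and with it the theorem. $\square$

## Appendix A

**A.1. Lemma.** *Let $S$ be a non-empty finite set. Let $(C,d)$ be a complex with a basis $\{x_T\}_{T\subseteq S}$ such that*
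$$dx_T=\sum_{t\in S\setminus T}\lambda_{T,t}\,x_{T\cup\{t\}},\qquad\text{with all }\lambda_{T,t}\neq0 .$$
*Then $C$ is acyclic.*

**Proof.** Fix $t\in S$. Write $C=A\oplus B$, where $A$ is spanned by the $x_T$ with $t\notin T$ and $B$ by the others. The component $f:A\to B$ of $d$ sends $x_T$ to $\lambda_{T,t}\,x_{T\cup\{t\}}$, so it is bijective. Since $f$ is surjective, every cocycle is cohomologous to a cocycle $z\in A$. Then $f(z)=0$, and so $z=0$. $\square$

## References

[A] D. Anick, *Non-commutative graded algebras and their Hilbert series*, J. Algebra 78 (1982), 120–140.

[B] N. Bourbaki, *Lie groups and Lie algebras*, Chapter I, §2.7.

[CMW] R. Campos, S. Merkulov and T. Willwacher, *The Frobenius properad is Koszul*, Duke Math. J. 165 (2016), 2921–2989.

[DK] V. Dotsenko and A. Khoroshkin, *Shuffle algebras, homology, and consecutive pattern avoidance*, Algebra Number Theory 7 (2013), 673–700.

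[GK] V. Ginzburg and M. Kapranov, *Koszul duality for operads*, Duke Math. J. 76 (1994), 203–272.

[Kh] A. Khoroshkin, *The properad of quadratic Poisson structures is Koszul*, arXiv:2601.13921.

[KMW] A. Khoroshkin, S. Merkulov and T. Willwacher, *On quantizable odd Lie bialgebras*, Lett. Math. Phys. 106 (2016), 1199–1215; arXiv:1512.04710.

[MaVo] M. Markl and A. A. Voronov, *PROPped-up graph cohomology*, in: Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. 270, Birkhäuser, 2009, 249–281.

[Me] S. Merkulov, *PROP profile of Poisson geometry*, Comm. Math. Phys. 262 (2006), 117–135.

[Sh] B. Shoikhet, *An $L_\infty$ algebra structure on polyvector fields*, arXiv:0805.3363.

[V] B. Vallette, *A Koszul duality for props*, Trans. Amer. Math. Soc. 359 (2007), 4865–4943.

[W] T. Willwacher, *The oriented graph complexes*, Comm. Math. Phys. 334 (2015), 1649–1666.
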